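\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathscr O}
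\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\adiv}{\widehat{\divi}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\ACH}{\overline{\CH}^1_{\R}}

\title{Numerical equivalence and Shioda-Tate formula\\ for non-proper arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Let $X$ be a normal arithmetic variety over the ring of integers of a number field, not necessarily proper, with no empty fiber. We prove that an arithmetic $\R$-divisor whose height vanishes on the integral points of $X$ is a real linear combination of principal ones. Its Green function is only assumed to be continuous, with no condition on its growth at infinity. This extends a theorem of Dolce and Gualdi on regular projective varieties. More precisely, we determine all the arithmetic $\R$-divisors whose height is bounded on integral points, and we compute the infimum and the supremum of such a height.

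We deduce a Shioda-Tate formula for the number of numerically independent Arakelov divisors on $X$, in which the boundary contributes through the ranks of some groups of units.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A line bundle on a projective variety over a finite field is torsion as soon as it has degree zero on every curve. The arithmetic counterpart of this fact is part of a conjecture of H.~Gillet and C.~Soul\'e \cite[Conjecture~1]{GS94}, and it was established by P.~Dolce and R.~Gualdi. They show in \cite[Theorem~2.6]{DG22} that if $X$ is a \emph{regular} and \emph{projective} arithmetic variety over the ring of integers $O_K$ of a number field, then every numerically trivial arithmetic $\R$-divisor with \emph{smooth} Green function is a real linear combination of principal ones. Their arithmetic Shioda-Tate formula \cite[Theorem~3.10]{DG22},
\begin{equation}\label{DG-formula}
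\dim\ACH(X)=\rk\alb(X_K)(K)+\rk\NS(X_K)+1+\sum_{\mathfrak p}(f_{\mathfrak p}-1)\,,
\end{equation}
therefore counts the numerically independent Arakelov divisors on $X$.

\begin{rem}
Properness cannot be dropped from the geometric statement, since an affine variety over a field contains no complete curve. Over $O_K$ the situation is different. By R.~Rumely's local-global principle, an arithmetic variety without empty fibers always has \emph{integral points}, that is, curves which are finite and surjective over $\spec O_K$. It thus makes sense to ask whether these curves are enough to detect all arithmetic divisors.
\end{rem}

We show that they are. Let $X$ be a normal integral scheme, separated, flat and of finite type over $O_K$, with geometrically integral generic fiber of dimension $d$. An arithmetic $\R$-divisor $\widehat D$ consists of a Weil $\R$-divisor and of a continuous Green function for it on the regular locus $X^\circ$. It is \emph{numerically trivial} if it has degree zero on all complete curves of $X^\circ$. We call it \emph{principal} if it is a real linear combination of arithmetic divisors of rational functions. Corollary~\ref{numtriv} gives the following.

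\begin{thm*}
Let $d\ge1$. All numerically trivial arithmetic $\R$-divisors on $X$ are principal if and only if $X$ has no empty fiber. In this case it is enough to test the integral points of $X^\circ$ outside any given proper closed subset of $X_K$.
\end{thm*}

This says more than \cite{DG22} also for regular projective varieties: it is sufficient to consider the horizontal curves which are \emph{disjoint} from a prescribed horizontal divisor.

The result is the extreme case of an exact formula, proved in Theorem~\ref{main}. Denote by $h_{\widehat D}$ the height function of $\widehat D$, and by $m_\Gamma$ the multiplicity of a component $\Gamma$ in its fiber.

\begin{thm*}
Assume that $X$ has no empty fiber. Then $h_{\widehat D}$ is bounded on the integral points of $X^\circ$ if and only if, up to a principal divisor, $\widehat D$ is a vertical divisor $\sum a_\Gamma\Gamma$ with a bounded Green function $\psi$. In this case
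\[
\sup h_{\widehat D}=\sum_{\mathfrak p}\max_{\Gamma\subseteq X_{\mathfrak p}}\frac{a_\Gamma}{m_\Gamma}\log\mathfrak N(\mathfrak p)+\frac12\sum_{\sigma\colon K\hookrightarrow\C}\ \sup_{X^\circ_\sigma(\C)}\psi\,,
\]
and the analogous formula holds for the infimum.
\end{thm*}

For instance, a continuous conjugation-invariant function on $(\C^\times)^d$ has bounded averages over the Galois orbits of $d$-tuples of algebraic units exactly when it is the sum of a bounded function and of some $\sum a_i\log|z_i|$.

Finally, suppose that $X^\circ_K$ is an open subset of a smooth projective variety $Y$. Arakelov divisors on $X$ are defined by asking for harmonic curvature on $Y$, with logarithmic singularities allowed along the boundary. In Theorem~\ref{ST} we extend \eqref{DG-formula} to this setting.

\begin{thm*}
Assume that $X$ has no empty fiber. The Arakelov $\R$-divisors on $X$, taken modulo rational or equivalently modulo numerical equivalence, form a vector space of dimension
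\[
\rk\alb(Y)(K)+\rk\NS(Y)+1+\sum_{\mathfrak p}(f_{\mathfrak p}-1)+\sum_E\rk O_{K_E}^\times\,.
\]
\end{thm*}

The notation is as follows:
\begin{itemize}
\item $\alb(Y)$ and $\NS(Y)$ are the Albanese variety and the N\'eron-Severi group of $Y$;
\item $f_{\mathfrak p}$ counts the irreducible components of the (possibly non-complete) fiber $X_{\mathfrak p}$;
\item $E$ runs over the prime divisors of $Y$ which do not meet $X_K^\circ$, and $K_E$ is the algebraic closure of $K$ in the function field of $E$.
\end{itemize}

Let us compare these statements with earlier work. Projective arithmetic surfaces were treated by J.-B.~Bost and A.~Chambert-Loir \cite[Theorem~7.1]{BC09}. On smooth projective varieties it is classical that only torsion classes have bounded height \cite{Ser97}, and the restrictions of metrized line bundles to horizontal curves were studied by A.~Agboola and G.~Pappas \cite{AP00}. For integrable adelic line bundles on normal projective varieties, numerical triviality is characterized by results of X.~Yuan and S.-W.~Zhang \cite{YZ17} and of B.~Qu and H.~Yin \cite{QY24}.

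The closest result to ours is due to L.~Shang \cite[Theorem~1.2]{Sha26}. He extends this characterization to integrable adelic line bundles on quasi-projective varieties over finitely generated fields, in the sense of \cite{YZ21}. In his setting the metrics are controlled along the boundary and the height is assumed to vanish at \emph{all} algebraic points. Corollary~\ref{adelic} shows that over number fields this height criterion holds without integrability, without growth conditions, with real coefficients and in a sharp quantitative form.

Our proof begins with the affine space, where we adapt the rounding of coefficients of M.~Fekete and G.~Szeg\H o \cite{FS55}. We pass to arithmetic surfaces through the affine spaces of sections with prescribed boundary values. This device and the use of generalized Jacobians come from L.~Moret-Bailly's proof of Rumely's theorem \cite{MB89}. The general case follows by cutting with curves which acquire no new units. The one-dimensional step is related to the study of limit distributions of integral points, see \cite{Smi24,OS23} for the line and \cite{QY26} for curves, but we do not use these works.

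We stress that all our results concern the divisor argument of the intersection pairing. The non-degeneracy in the argument of one-cycles, also predicted by \cite{GS94} for regular projective varieties, is not proved here.

\section{Heights of integral points}

Let $B=\spec O_K$ and let $\Sigma$ be the set of embeddings $K\hookrightarrow\C$. By an \emph{arithmetic variety} we mean a normal integral scheme $X$ with a separated flat morphism of finite type $\pi\colon X\to B$ whose generic fiber is geometrically integral. We put $d=\dim X_K$. Only finitely many fibers of $\pi$ are reducible. The regular locus $X^\circ$ is open and contains the generic point of every prime divisor, so it meets every component of every fiber.

We write $X(\C)$ for the disjoint union of the spaces $X_\sigma(\C)$, $\sigma\in\Sigma$. A function on it is \emph{invariant} if it is invariant under complex conjugation. For an abelian group $M$ we put $M_\R=M\otimes_\Z\R$, and we keep the multiplicative notation for groups of functions.

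\subsection{Arithmetic \texorpdfstring{$\R$}{R}-divisors}

\begin{defin}
An \emph{arithmetic $\R$-divisor} on $X$ is a pair $\widehat D=(D,g)$, where $D$ is a Weil $\R$-divisor and $g$ is an invariant real function on $(X^\circ\setminus|D|)(\C)$ with the following property: if $f\in K(X)^\times_\R$ is an equation of $D$ on an open subset $U\subseteq X^\circ$, then $g+\log|f|^2$ extends continuously to $U(\C)$. We say that $\widehat D$ is \emph{principal} if it equals $\adiv(f)=(\divi(f),-\log|f|^2)$ for some $f\in K(X)_\R^\times$.
\end{defin}

The degree $\adeg(\widehat D_{|F})$ is defined in the usual way for every integral curve $F\subseteq X^\circ$ which is proper over $B$, by pulling back to its normalization. It vanishes when $\widehat D$ is principal. We call $\widehat D$ \emph{numerically trivial} if all these degrees are zero. For regular projective $X$ and smooth $g$, this condition is implied by numerical triviality in the sense of \cite{DG22}, as shown in the proof of Lemma~2.4 there.

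\begin{defin}
An \emph{integral point} of $X$ is a closed point $x\in X_K$ whose closure $\overline x$ in $X$ is proper over $B$. The \emph{height} of an integral point of $X^\circ$ is
\[
h_{\widehat D}(x):=\frac{\adeg(\widehat D_{|\overline x})}{[K(x):K]}\,.
\]
\end{defin}

If $E=\sum n_ix_i$ is a nonzero effective combination of integral points, $h_{\widehat D}(E)$ denotes the average of the $h_{\widehat D}(x_i)$ with weights $n_i[K(x_i):K]$. A nonzero effective zero-cycle $E$ on a complex variety defines a probability measure $\delta_E$, with masses proportional to its multiplicities. For a continuous invariant function $G$ we write $h_G=h_{(0,G)}$, so that
\[
h_G(E)=\frac12\sum_{\sigma\in\Sigma}\delta_{E_\sigma}(G)\,.
\]
We will compare these averages with the numbers
\[
G[z]:=\frac12\sum_{\sigma\in\Sigma}G(z_\sigma)\,,\qquad z=(z_\sigma)_\sigma\in\prod_{\sigma\in\Sigma}X^\circ_\sigma(\C)\,.
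\]
No relation between $z_\sigma$ and $z_{\overline\sigma}$ is imposed here.

An arithmetic $\R$-divisor is \emph{bounded} if its Green function is bounded. It then has no horizontal component, so it has the form $\widehat W=(\sum a_\Gamma\Gamma,\psi)$, where the $\Gamma$ are components of fibers and $\psi$ is continuous on $X^\circ(\C)$. If $\Gamma$ has multiplicity $m_\Gamma$ in $X_{\mathfrak p}$, we put $w(\Gamma)=(a_\Gamma/m_\Gamma)\log\mathfrak N(\mathfrak p)$, where $\mathfrak N(\mathfrak p)=\#(O_K/\mathfrak p)$. When no fiber is empty, we define
\begin{align*}
M^+(\widehat W)&:=\sum_{\mathfrak p}\max_{\Gamma\subseteq X_{\mathfrak p}}w(\Gamma)+\frac12\sum_\sigma\sup_{X^\circ_\sigma(\C)}\psi\,,\\
M^-(\widehat W)&:=\sum_{\mathfrak p}\min_{\Gamma\subseteq X_{\mathfrak p}}w(\Gamma)+\frac12\sum_\sigma\inf_{X^\circ_\sigma(\C)}\psi\,.
\end{align*}

\begin{rem}\label{easy}
An effective vertical divisor with a nonnegative Green function has nonnegative height. Comparing $\widehat W$ with pull-backs from $B$, we get
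\[
M^-(\widehat W)\le h_{\widehat W}(x)\le M^+(\widehat W)
\]
for every integral point $x$ of $X^\circ$.

If $f\in K(X)^\times_\R$ is such that $\log|f|$ is bounded on one of the $X^\circ_\sigma(\C)$, then $f$ has trivial divisor on a normal projective model of $K(X)$ over $K$, hence $f\in K^\times_\R$. In particular, the bounded principal divisors are the $\adiv(c)$ with $c\in K_\R^\times$. By the product formula, adding one of them to $\widehat W$ does not change $M^\pm(\widehat W)$.
\end{rem}

\subsection{Tools from number theory}

We collect here the known results on which the proofs rest.

\begin{thm}[Dirichlet]\label{dirichlet}
Let $F$ be a number field. The vectors $(\log|\tau(e)|)_{\tau\colon F\hookrightarrow\C}$, for $e\in O_F^\times$, span the space of conjugation-invariant real vectors with sum zero.
\end{thm}

Together with the finiteness of the class group, this shows that an arithmetic $\R$-divisor of degree zero on $B$ is principal, see \cite[Example~1.8]{DG22}.

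\begin{thm}[Rumely]\label{rumely}
An arithmetic variety with no empty fiber has an integral point.
\end{thm}
\begin{proof}
See \cite{Rum86} and \cite[II, Th\'eor\`eme~1.3]{MB89}.
\end{proof}

\begin{thm}\label{surfaces}
On a regular projective arithmetic surface, an arithmetic $\R$-divisor with zero curvature and with degree zero on every curve is principal.
\end{thm}
\begin{proof}
This is the case $d=1$ of \cite[Theorem~2.6]{DG22}.
\end{proof}

\begin{thm}[Hilbert, N\'eron]\label{neron}
Let $J$ be an abelian variety over $K(\mathbb P^1)$ and $\Lambda$ a finitely generated group of rational points of $J$. Let $E_1,\ldots,E_r$ be integral curves over $K$ with finite morphisms to $\mathbb P^1_K$. For infinitely many $t\in\mathbb P^1(K)$, specialization at $t$ is injective on $\Lambda$ and the fiber of each $E_i$ over $t$ is irreducible.
\end{thm}
\begin{proof}
Each condition holds outside a thin subset of $\mathbb P^1(K)$, see \cite[Chapter~9 and section~11.1]{Ser97}.
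\end{proof}

\section{Arithmetic \texorpdfstring{$\R$}{R}-divisors of bounded height}

Since non-proper varieties are allowed, the horizontal part of a divisor can simply be removed from $X$. The main case to understand is therefore that of a pair $(0,G)$, with $G$ a continuous function. We treat it first on affine spaces, then on arithmetic surfaces and finally in general. In the whole section, $I$ denotes a compact interval of $\R$, possibly reduced to a point.

\subsection{The affine space}

\begin{lem}\label{affine}
Let $X=\A^N_B$ and let $G$ be a continuous invariant function on $X(\C)$. If $h_G(x)\in I$ for all integral points $x$, then $G[z]\in I$ for all $z$.
\end{lem}
\begin{proof}
Assume first that $N=1$. We construct monic polynomials over $O_K$ having most of their roots close to prescribed points, and the others equidistributed on a fixed large circle.

The ring $O_K$ is a lattice in $K\otimes_\Q\R$. Fix $c>0$ such that every element of $K\otimes_\Q\R$ is congruent modulo $O_K$ to one with absolute value at most $c$ at all embeddings, and call such elements \emph{small}. The polynomials
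\[
q_\sigma(t)=(t-z_\sigma)(t-\overline{z_{\overline\sigma}})
\]
define a monic $q\in(K\otimes_\Q\R)[t]$. Fix an integer $k\ge1$ and a number $\eta>0$. For each $\sigma$, choose disjoint closed discs centered at the distinct roots of $q_\sigma$, on which $G$ differs from its value at the center by at most $\eta/[K:\Q]$. There is a constant $A\ge1$ such that $\max(1,|t|)^2\le A|q_\sigma(t)|$ outside the open discs. Fix an integer
\[
R>\max(2A^k,\,8c+4)
\]
such that all the discs lie in $\{|t|<R/2\}$.

Let $m\ge1$ and $T=t^m+\sum_{j<m}c_jt^j$. The coefficient of degree $2km+j$ in $q^{km}(T-R^m)$ is the sum of $c_j$ and of a term involving only those $c_i$ with $i>j$. Hence we can choose small $c_{m-1},\ldots,c_0$ successively so that all coefficients of degree at least $2km$ lie in $O_K$. Adding a polynomial $e$ of degree less than $2km$ with small coefficients, we get a monic polynomial
\[
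P=q^{km}(T-R^m)+e\in O_K[t]
\]
of degree $(2k+1)m$. Let us locate the roots of $P_\sigma$ as $m\to\infty$, omitting $\sigma$ from the notation. Uniformly outside the open discs,
\[
|e/q^{km}|\le2kmcA^{km}=o(R^m)\,.
\]
On their boundaries we also have $|T|\le(1+mc)(R/2)^m=o(R^m)$. By Rouch\'e's theorem, $P$ has as many roots as $q^{km}$ in each disc. This accounts for $2km$ roots.

For $|t|\ge R/2$ we can write $T=t^m\theta(t)$ with $|\theta-1|\le c/(|t|-1)\le1/4$. Let $\zeta$ be an $m$-th root of unity and put $t=R\zeta\exp(y/m)$ with $|y|\le1$. Then
\[
\frac{P(t)}{q(t)^{km}R^m}=\exp(y)\,\theta(t)-1+o(1)\,,
\]
uniformly in $\zeta$ and $y$. For $|y|=1$ one has $|1-\exp(-y)|\ge3-\exp(1)>1/4$. So Rouch\'e's theorem, applied with the function $\exp(y)-1$, gives one root of $P$ with $|y|<1$ for each $\zeta$. These $m$ roots are distinct, and they are all the remaining ones. As $m\to\infty$ they approach the circle $|t|=R$ and become equidistributed on it.

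Let $\gamma$ be half the sum over $\sigma$ of the mean values of $G$ on this circle. It is the limit of the heights of the zero divisors of $t^m-R^m$, hence $\gamma\in I$. The height of the zero divisor of $P$ lies in $I$ as well. By the invariance of $G$, it differs from
\[
\frac{2k}{2k+1}\,G[z]+\frac1{2k+1}\,\gamma
\]
by at most $\eta+o(1)$. Letting $m\to\infty$, and then $\eta\to0$ and $k\to\infty$, we obtain $G[z]\in I$, because $\gamma$ stays in the bounded set $I$.

For general $N$, apply the previous case to $G\circ p$, where $p\colon\A^1_B\to\A^N_B$ is any morphism, at the tuple with all entries equal to $\sqrt{-1}/2$. The ring $\Z[\sqrt{-1}/2]$ is dense in $\C$, so $O_K\otimes\Z[\sqrt{-1}/2]$ is dense in $K\otimes_\Q\C=\C^\Sigma$. Thus $G[z]\in I$ for a dense set of tuples $z$, and hence for all of them.
\end{proof}

\subsection{Open arithmetic surfaces}

In this subsection $\CC$ is a regular projective arithmetic surface, and $Z\subset\CC$ is a reduced divisor such that $Z_K\ne\emptyset$ and exactly one component of each fiber is not contained in $Z$. We put $U=\CC\setminus Z$.

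As the fibers of $\CC$ are connected, $Z$ meets every vertical curve. Hence every effective divisor disjoint from $Z$ is a combination of integral points of $U$. The next lemma produces many such divisors, following the method of \cite{MB89}.

\begin{lem}\label{sections}
Let $M$ be a line bundle of positive degree on $\CC_K$.
\begin{enumerate}[(1)]
\item Some positive power of $M$ extends to a line bundle $L$ on $\CC$ having a global section $s$ without zeros on $Z$.
\item One can choose $L$ and $s$ with the following further property. For each $P\in Z_K$ and each $e$ in a subgroup of finite index of $O_{K(P)}^\times$, there is a global section $s_e$ of $L$ without zeros on $Z$ such that $s_e/s$ equals $e$ at $P$ and $1$ at the other points of $Z_K$.
\end{enumerate}
\end{lem}
\begin{proof}
The intersection form is negative definite on the vertical components of $Z$. So a positive power of $M$ extends to a line bundle $L_0$ of degree zero on each of them, and $L_0$ has positive degree on the remaining component of every fiber. For the same reason there is an effective combination $F$ of the vertical components of $Z$ having negative degree on each of them.

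Put $Z'=Z+kF$ and $L=L_0^n$. Taking first $k$ and then $n$ large, the degree of $L(-Z')$ exceeds any given constant on all components of all fibers. Only finitely many fibers are singular, so we can ensure that $H^1$ of $L(-Z')$ vanishes on every fiber, and therefore on $\CC$. Then every section of $L_{|Z'}$ lifts to $\CC$.

The normalization of $Z$ is a disjoint union of spectra of rings of integers and of smooth projective curves over finite fields. The pull-back of $L_0$ to it is torsion, since it has degree zero on the latter curves. The kernel of the pull-back from $\Pic(Z')$ to this normalization is torsion too: the nilradical of $\OO_{Z'}$ is killed by a positive integer, and $Z$ differs from its normalization at finitely many points with finite residue fields. So for $n$ divisible enough $L_{|Z'}$ is trivial, and we take for $s$ a lift of a trivialization.

Finally, $H^0(Z',\OO_{Z'})$ is a finite $O_K$-algebra with generic fiber $\prod_PK(P)$. Its map to $\prod_PO_{K(P)}$ has finite kernel and cokernel, so the induced map on units has finite cokernel. Multiplying the trivialization by units and lifting, we get (2).
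\end{proof}

We next need some function theory. Let $S$ be a compact Riemann surface, $\partial\subset S$ a nonempty finite set and $S^\circ=S\setminus\partial$. Let $\HH$ be the space of real harmonic functions $u$ on $S^\circ$ such that
\[
u=-a_P\log|t_P|^2+O(1)
\]
near each $P\in\partial$, where $t_P$ is a local coordinate and $a_P\in\R$. The \emph{residues} $a_P$ determine $u$ up to a constant, and their only constraint is $\sum a_P=0$. In particular $\HH$ is finite dimensional, and its nonconstant elements are unbounded above and below. If $\phi$ is a meromorphic function without zeros or poles in $\partial$, Green's formula gives
\begin{equation}\label{green}
u(\divi\phi)=-\sum_{P\in\partial}a_P\log|\phi(P)|^2\,,
\end{equation}
where $u$ is extended to divisors by linearity.

Fix an effective divisor $E$ of degree $n>0$ on $S^\circ$. A finitely supported probability measure $\mu$ on $S^\circ$ is called \emph{balanced} if $\mu(u)=\delta_E(u)$ for all $u\in\HH$.

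\begin{lem}\label{balanced}
With the above notation:
\begin{enumerate}[(1)]
\item Let $\mu$ be balanced. For all large $m$ there is a meromorphic function $\phi_m$, equal to $1$ on $\partial$, such that the divisors $E_m=mE+\divi\phi_m$ are effective, are supported in a fixed compact subset of $S^\circ$, and satisfy $\delta_{E_m}\to\mu$.
\item For all $z\in S^\circ$ and $0<\varepsilon<1$, there is a balanced measure giving mass at least $1-\varepsilon$ to $z$.
\item Let $G$ be a real function on $S^\circ$ such that $\mu(G)$ stays bounded as $\mu$ runs over the balanced measures. Then $G-u$ is bounded for some $u\in\HH$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $J^r$ be the set of divisors of degree $r$ on $S^\circ$, modulo the divisors of functions equal to $1$ on $\partial$. It is a torsor under the generalized Jacobian $J^0$, which is an extension of the Jacobian of $S$ by the torus $(\C^\times)^\partial/\C^\times$. By \eqref{green}, evaluation defines a continuous map $J^r\to\HH^\vee$. This map is proper, since for $r=0$ it is a homomorphism which is proper on the torus, and the Jacobian is compact.

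Fix $r$ large. By the Riemann-Roch theorem, $\Sym^rS^\circ\to J^r$ is a bundle of affine spaces: its fibers are the spaces of sections of a line bundle of degree $r$ with prescribed nonzero values on $\partial$. In particular, every compact subset of $J^r$ is contained in the image of a compact set.

For large $m$, choose an effective divisor $E'_m$ of degree $mn-r$, with the same support as $\mu$, such that the coefficients of $E'_m-mn\mu$ are bounded independently of $m$. Since $\mu$ is balanced, each $u\in\HH$ is bounded on the divisors $mE-E'_m$. Their classes thus lie in a compact subset of $J^r$, and they are represented by effective divisors $E''_m$ supported in a fixed compact subset of $S^\circ$. Take $E_m=E'_m+E''_m$.

(2) As $\nu$ runs over all finitely supported probability measures, the linear forms $\nu-\delta_E$ describe a convex subset of $(\HH/\R)^\vee$. It lies in no half-space, because the nonconstant elements of $\HH$ are unbounded above. Hence it is the whole space, and we can choose $\nu$ so that $(1-\varepsilon)\delta_z+\varepsilon\nu$ is balanced.

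(3) Let $b$ be strictly larger than $\mu(G)$ for all balanced $\mu$. The convex set of the pairs $(\nu-\delta_E,\nu(G))$ in $(\HH/\R)^\vee\times\R$ does not contain $(0,b)$. So there is a nonzero pair $(u,\lambda)\in\HH/\R\times\R$ such that
\[
\nu(u)-\delta_E(u)+\lambda\,\nu(G)\le\lambda b\qquad\text{for all }\nu\,.
\]
The choice $\nu=\delta_E$ gives $\lambda\ge0$. If $\lambda$ were zero, $u$ would be nonconstant and bounded above. Thus $\lambda>0$, and taking Dirac masses for $\nu$ we find $u^+\in\HH$ with $G\le u^+$. In the same way $G\ge u^-$ for some $u^-\in\HH$. The function $u^+-u^-$ is nonnegative, hence constant, and $G-u^+$ is bounded.
\end{proof}

\begin{prop}\label{curve}
Let $G$ be a continuous invariant function on $U(\C)$ such that $h_G(x)\in I$ for all integral points of $U$. There is $f\in\OO(U)_\R^\times$ such that $(G+\log|f|^2)[z]\in I$ for all $z$.
\end{prop}
\begin{proof}
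By Lemma~\ref{sections} there is a nonzero effective divisor $E$ on $\CC$ disjoint from $Z$. For each $\sigma$ we use the previous notions with $S=\CC_\sigma(\C)$, $\partial=Z_\sigma(\C)$ and the divisor $E_\sigma$.

\smallskip
\emph{Step 1: for every family $(\mu_\sigma)_\sigma$ of balanced measures,}
\begin{equation}\label{star}
\frac12\sum_\sigma\mu_\sigma(G)\in I\,.
\end{equation}
Fix $m\ge1$, and let $\lambda_1,\ldots,\lambda_N$ be rational functions generating the $O_K$-module $H^0(\CC,\OO(mE-Z))$. For $t\in\A^N_\sigma(\C)$, the divisor
\[
E(t)=mE_\sigma+\divi\Big(1+\sum_it_i\lambda_i\Big)
\]
is effective, is supported in $U_\sigma(\C)$ and depends continuously on $t$. So $G'(t)=\delta_{E(t)}(G)$ is a continuous invariant function on $\A_B^N(\C)$.

Let $t$ be an integral point of $\A^N_B$, with residue field $K'$. The norm of $1+\sum t_i\lambda_i$ from $K'$ to $K$ is a global section of $\OO([K':K]mE)$ equal to $1$ along $Z$. Its divisor of zeros $E'$ is disjoint from $Z$, hence $h_{G'}(t)=h_G(E')\in I$. By Lemma~\ref{affine}, $\frac12\sum_\sigma\delta_{E(t_\sigma)}(G)\in I$ for arbitrary complex points $t_\sigma$. The divisors $E_m$ of Lemma~\ref{balanced}.(1) are of the form $E(t_\sigma)$, so \eqref{star} follows by letting $m\to\infty$.

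\smallskip
Varying one $\mu_\sigma$ at a time in \eqref{star} and applying Lemma~\ref{balanced}.(3), we can write
\[
G=u+\psi\,,
\]
where $\psi$ is bounded and $u$ is harmonic with logarithmic singularities along $Z(\C)$. We normalize $u$ by $\delta_{E_\sigma}(u)=0$ for all $\sigma$. It is then unique, hence invariant.

\smallskip
\emph{Step 2: the residues of $u$ define a divisor on $\CC_K$.}
Let $P\in Z_K$, and let $a_\tau$ be the residue of $u$ at the complex point given by an embedding $\tau\colon K(P)\hookrightarrow\C$. Take $L$, $s$ and $s_e$ as in Lemma~\ref{sections}.(2). By \eqref{green},
\[
h_u(\divi s_e)-h_u(\divi s)=-\frac1{\deg L_K}\sum_\tau a_\tau\log|\tau(e)|\,.
\]
The left hand side is bounded independently of $e$, because $h_u=h_G-h_\psi$. The right hand side is a homomorphism in $e$, so it vanishes. Since $a_\tau=a_{\overline\tau}$, Theorem~\ref{dirichlet} shows that $a_\tau$ is a number $a_P$ independent of $\tau$. Thus $u$ is a Green function with zero curvature for the $\R$-divisor $\sum a_PP$, which has degree zero.

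\smallskip
\emph{Step 3: $u=-\log|f|^2$ for some $f\in\OO(U)^\times_\R$.}
Extend $\sum a_PP$ to an $\R$-divisor $A$ supported on $Z$, with degree zero on the vertical components of $Z$. As $\deg A_K=0$, it has degree zero on all vertical curves. Put $\widehat A=(A,u)$. Since its curvature vanishes, the number $\ell(F)=\adeg(\widehat A_{|F})$ only depends on the linear equivalence class of the divisor $F$. It is zero for vertical $F$, so $\ell$ is a homomorphism $\Pic(\CC_K)\to\R$.

If $F$ is effective, nonzero and disjoint from $Z$, then $\ell(F)/\deg F_K=h_u(F)$. By Lemma~\ref{sections}.(1), the ratio $\ell(M)/\deg M$ is therefore bounded over all line bundles $M$ of positive degree on $\CC_K$. Replacing $M$ by $M\otimes M_0^j$, with $\deg M_0=0$ and $j\to\infty$, we see that $\ell$ vanishes in degree zero. Moreover $\ell(E)=0$ by the normalization of $u$. Hence $\ell=0$, and $\widehat A=\adiv(f)$ by Theorem~\ref{surfaces}. As $A$ is supported on $Z$, we have $f\in\OO(U)_\R^\times$.

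\smallskip
\emph{Step 4: conclusion.}
We have $\psi=G+\log|f|^2$. Balanced measures vanish on $u$, so \eqref{star} also holds for $\psi$. Given $z$, choose $\mu_\sigma$ with mass at least $1-\varepsilon$ at $z_\sigma$, by Lemma~\ref{balanced}.(2). Since $\psi$ is bounded, letting $\varepsilon\to0$ gives $\psi[z]\in I$.
\end{proof}

\subsection{Arbitrary dimension}

To apply Proposition~\ref{curve} to a curve in $X$, we need the unit that it provides to extend to $X$. This holds for well chosen curves.

\begin{lem}\label{nounits}
Let $V$ be a smooth, affine, geometrically integral variety over $K$ of dimension $d\ge1$, and let $T$ be a finite set of closed points of $V$. There is a smooth geometrically integral closed curve $C\subseteq V$ containing $T$ such that $\OO(V)^\times_\R\to\OO(C)^\times_\R$ is surjective.
\end{lem}
\begin{proof}
By induction it is enough to find, when $d\ge2$, a hypersurface with the same properties. Let $Y$ be a smooth projective compactification of $V$. Its boundary is a union of prime divisors $E_1,\ldots,E_r$. We look for a smooth hypersurface section $H$ of $Y$, containing $T$, such that
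\begin{enumerate}[(a)]
\item each $E_i\cap H$ is an irreducible divisor of $H$;
\item the kernel of $\Pic(Y)\to\Pic(H)$ is torsion.
\end{enumerate}
Such an $H$ is geometrically connected, and $H\cap V$ is the required hypersurface. Indeed, by (a) the divisor of a unit of $H\cap V$ is the restriction of some $\sum a_iE_i$ with $a_i\in\Q$. By (b) this is the divisor of an element of $\OO(V)^\times\otimes\Q$, whose restriction agrees with the given unit up to a constant.

Fix a projective embedding of $Y$, and consider the linear system of hypersurfaces of large degree $n$ through $T$. It embeds $Y\setminus T$ and its general member is smooth. If $d\ge3$, a general member satisfies (a) by Bertini's theorem and (b) by the Lefschetz hyperplane theorem.

Let $d=2$. Among all hypersurfaces of degree $n$, those which do not cut a geometrically irreducible curve on $Y$ form a set whose codimension tends to infinity with $n$, see \cite{Ben11}. So for large $n$ they have codimension at least two in our system. Choose a general pencil in the system, defined over $K$. All its members are geometrically irreducible, and its base locus is finite, reduced and disjoint from the $E_i$. Blowing up the base locus, we get a fibration $Y'\to\mathbb P^1_K$.

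If $M\in\Pic(Y)$ is trivial on the generic fiber, its pull-back to $Y'$ is a rational multiple of the class of a fiber. Intersecting with an exceptional curve shows that this multiple is zero, so $M$ is torsion. The group $\Pic(Y)$ is finitely generated, and its elements of degree zero on the fibers define a group $\Lambda$ of rational points of the generic Jacobian. Theorem~\ref{neron}, applied to $\Lambda$ and to the finite morphisms $E_i\to\mathbb P_K^1$, provides a smooth member of the pencil satisfying (a) and (b).
\end{proof}

\begin{prop}\label{functions}
Let $X$ be a regular arithmetic variety with affine generic fiber, all of whose fibers are nonempty and irreducible. Let $G$ be a continuous invariant function on $X(\C)$ such that $h_G(x)\in I$ for all integral points. There is $f\in\OO(X)_\R^\times$ such that $(G+\log|f|^2)[z]\in I$ for all $z$.
\end{prop}
\begin{proof}
If $d=0$, then $X=B$ and we take $f=1$. Assume $d\ge1$, and fix an integral point $x_0$ of $X$ by Theorem~\ref{rumely}. The vector space $\mathcal U=(\OO(X)^\times/O_K^\times)_\R$ is finite dimensional, as it embeds in the space of boundary divisors of a compactification of $X_K$. For a finite set $T\ni x_0$ of closed points of $X_K$, put
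\[
\mathcal U_T=\Big\{f\in\mathcal U\ :\ (G+\log|f|^2)[z]\in I\ \text{ for all }z\in\prod_\sigma T_\sigma(\C)\Big\}\,.
\]
This is well defined by the product formula, and it is closed in $\mathcal U$.

Let us show that $\mathcal U_T$ is nonempty. Take $C\supseteq T$ as in Lemma~\ref{nounits}. Compactifying the closure of $C$ in $X$ and resolving the singularities of the resulting surface, we get a regular projective arithmetic surface $\CC$, an open subset $U\subset\CC$ with $U_K=C$, and a proper morphism $U\to X$. By properness $x_0$ is an integral point of $U$, so $U$ has no empty fiber. Blow up the isolated points of $\CC\setminus U$, and remove from $U$ all components but one of each of its fibers. We are then in the setting of Proposition~\ref{curve}, which gives $f_C\in\OO(U)^\times_\R$ with $(G+\log|f_C|^2)[z]\in I$ for all tuples $z$ on $C$.

By the choice of $C$, the element $f_C$ is the restriction of some $f\in\OO(X_K)^\times_\R$. The divisor of $f$ on $X$ is a combination of whole fibers, so $f=cf'$ with $c\in K^\times_\R$ and $f'\in\OO(X)_\R^\times$. Then $c$ has trivial divisor on $U$, which surjects onto $B$. Hence $f\in\OO(X)^\times_\R$, and its class lies in $\mathcal U_T$.

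Fix $\sigma$. For a nonzero $f\in\mathcal U$, the function $\log|f|$ is nonconstant on $X_\sigma(\C)$ by Remark~\ref{easy}. Since algebraic points are dense and $\mathcal U$ is finite dimensional, the oscillation of $\log|f|$ on $T_\sigma(\C)$ is a norm on $\mathcal U$ when $T$ is large enough. For such $T$ the set $\mathcal U_T$ is compact. As $\mathcal U_{T\cup T'}\subseteq\mathcal U_T\cap\mathcal U_{T'}$, some $f$ belongs to all the $\mathcal U_T$. By continuity it has the required property.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $X$ be an arithmetic variety with no empty fiber, $\widehat D$ an arithmetic $\R$-divisor on $X$, and $\Delta\subsetneq X_K$ a closed subset. Let $\mathcal P$ be the set of integral points of $X^\circ$ which do not lie in $\Delta$.

Then $h_{\widehat D}$ is bounded on $\mathcal P$ if and only if $\widehat D=\adiv(f)+\widehat W$ for some $f\in K(X)^\times_\R$ and some bounded arithmetic $\R$-divisor $\widehat W$. In this case
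\[
\inf_{x\in\mathcal P}h_{\widehat D}(x)=M^-(\widehat W)\qquad\text{and}\qquad\sup_{x\in\mathcal P}h_{\widehat D}(x)=M^+(\widehat W)\,.
\]
\end{thm}
\begin{proof}
We can replace $X$ by $X^\circ$. Suppose that $h_{\widehat D}(\mathcal P)\subseteq I$. In view of Remark~\ref{easy}, it is enough to find a decomposition as in the statement with $M^\pm(\widehat W)\in I$.

Write $\widehat D=(D,g)$. Enlarge $\Delta$ so that it contains the support of $D_K$ and has nonempty affine complement. Its closure in $X$ contains no component of a fiber. Choose a component $\Gamma_{\mathfrak p}$ in each fiber, and let $X'$ be obtained from $X$ by removing the closure of $\Delta$ and the finitely many components that were not chosen. Then $X'$ satisfies the hypotheses of Proposition~\ref{functions}.

On $X'$ the divisor $D$ is the pull-back of an $\R$-divisor $\sum b_{\mathfrak p}\mathfrak p$ of $B$. Put $\beta=\sum b_{\mathfrak p}\log\mathfrak N(\mathfrak p)$, so that $h_{\widehat D}=\beta+h_g$ on the integral points of $X'$. Proposition~\ref{functions} gives $f\in\OO(X')^\times_\R$ such that $\psi=g+\log|f|^2$ satisfies $\beta+\psi[z]\in I$ for all tuples $z$ on $X'$. In particular $\psi$ is bounded on the dense open subset $X'(\C)$, so $\widehat W=\widehat D-\adiv(f)$ is a bounded arithmetic $\R$-divisor on $X$. Its coefficients along the $\Gamma_{\mathfrak p}$ are those of $D$. By continuity,
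\begin{equation}\label{choice}
\sum_{\mathfrak p}w(\Gamma_{\mathfrak p})+\psi[z]\in I\qquad\text{for all }z\in\prod_\sigma X_\sigma(\C)\,.
\end{equation}

By Remark~\ref{easy}, another choice of components changes $\widehat W$ only by some $\adiv(c)$ with $c\in K^\times_\R$. By the product formula, adding $\adiv(c)$ does not affect sums like the one in \eqref{choice}. Hence \eqref{choice} holds, with the same $\widehat W$, for every choice of the $\Gamma_{\mathfrak p}$. Taking the supremum and the infimum, we get $M^\pm(\widehat W)\in I$.
\end{proof}

\begin{cor}\label{numtriv}
Let $X$ be an arithmetic variety with no empty fiber. For an arithmetic $\R$-divisor $\widehat D$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\widehat D$ is principal;
\item $\widehat D$ is numerically trivial;
\item for every $\varepsilon>0$, the integral points of $X^\circ$ with $|h_{\widehat D}(x)|>\varepsilon$ are not Zariski dense in $X_K$.
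\end{enumerate}
If instead $X$ has an empty fiber and $d\ge1$, then (2) does not imply (1).
\end{cor}
\begin{proof}
Clearly (1) implies (2), which implies (3). Assume (3). By Theorem~\ref{main} we can write $\widehat D=\adiv(f)+\widehat W$ with $\widehat W$ bounded, and $|M^\pm(\widehat W)|\le\varepsilon$ for all $\varepsilon>0$. So $M^+(\widehat W)=M^-(\widehat W)=0$. It follows that $w$ is constant on the components of each fiber and that $\psi$ is constant on each $X^\circ_\sigma(\C)$. Thus $\widehat W$ is the pull-back of an arithmetic $\R$-divisor of degree zero on $B$, which is principal.

If a fiber is empty, all complete curves are vertical. Then $(0,\psi)$ is numerically trivial for every continuous invariant $\psi$. By Remark~\ref{easy} it is not principal when $\psi$ is bounded and not locally constant.
\end{proof}

The next two examples show that normality is needed, and that the degree of the test points cannot be bounded.

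\begin{exa}
For a hermitian line bundle on a non-normal variety, the corollary applies after pull-back to the normalization, but it can fail on the variety itself. Let $X$ be the cubic $y^2z=x^3$ in $\mathbb P^2_\Z$. The kernel of $\Pic(X)\to\Pic(\mathbb P^1_\Z)$ is infinite cyclic; let $L$ be a generator. The normalization is a homeomorphism on complex points, so the trivial metric descends to a continuous metric on $L$. The associated height vanishes identically, although $L$ is nonzero in $\Pic(X)_\R$.
\end{exa}

\begin{exa}
Let $X=\A^1_\Z$ and fix $n$. Enumerate as $x_1,x_2,\ldots$ the Galois orbits of algebraic integers of degree at most $n$, and pick $z_j\in x_j$ of maximal absolute value. Then $|z_j|\to\infty$. Start with a smooth invariant function which is nonzero at a transcendental number $z_0$. At step $j$, modify it in small discs around $z_j$ and $\overline{z_j}$, avoiding $z_0,x_1,\ldots,x_{j-1}$, so that its average on $x_j$ becomes zero. These modifications are locally finite, and we obtain a smooth $G\ne0$ whose height vanishes at all integral points of degree at most $n$. It is not principal, since $\OO(X)^\times=\{\pm1\}$.
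\end{exa}

\subsection{Adelic divisors}

Since Theorem~\ref{main} holds on every model, it also applies to adelic divisors. For a place $v$ of $K$, let $|\cdot|_v$ be the extension to $\overline K_v$ of the absolute value normalized by the product formula. For finite $v$, let $\overline O_v$ be the valuation ring of $\overline K_v$.

Let $V$ be a normal geometrically integral variety over $K$ and $D$ an $\R$-Cartier divisor on it. For each $v$, let $g_v$ be a Galois-invariant function on $(V\setminus|D|)(\overline K_v)$ such that $g_v+\log|f|_v$ extends continuously wherever $f$ is a local equation of $D$. We only assume that there is a model $(\mathcal V,\mathcal D)$ of $(V,D)$, not necessarily proper, which induces $g_v$ on $\mathcal V(\overline O_v)$ for almost all $v$. This covers all adelic divisors of \cite{YZ21} on quasi-projective varieties over $K$. The height $h(x)$ of a closed point outside $|D|$ is the finite sum, over $v$, of the averages of $g_v$ on the conjugates of $x$.

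\begin{cor}\label{adelic}
Assume that $h$ is bounded on the closed points of a dense open subset of $V$. Then $D=\divi(f)$ for some $f\in K(V)_\R^\times$ such that the functions $\psi_v=g_v+\log|f|_v$ are bounded, and the extrema of $h$ on that open subset are
\[
\inf h=\sum_v\inf\psi_v\,,\qquad\sup h=\sum_v\sup\psi_v\,.
\]
If $h=0$, one can choose $f$ so that $g_v=-\log|f|_v$ for all $v$.
\end{cor}
\begin{proof}
All conclusions extend from a dense open subset, because a divisor with bounded archimedean Green function is zero. So we can assume that $D=0$ and $\mathcal D=0$, that $h$ takes values in $I$, and that $\mathcal V$ is smooth and affine over the ring of $S$-integers, with nonempty irreducible fibers. Here $S$ is a finite set of places containing the infinite ones, and $g_v$ vanishes on $\mathcal V(\overline O_v)$ for $v\notin S$.

Choose $z_v\in V(\overline K_v)$ for each finite $v\in S$. We claim that $\mathcal V$ extends to an arithmetic variety $X$ such that, for these $v$, the set $X(\overline O_v)$ contains $z_v$ and lies in a prescribed neighborhood of its Galois orbit. Choose coordinates $t_1,\ldots,t_N$ on $\mathcal V$, scaled by $S$-units so that they are integral at all the $z_v$. Let $p_{1,v},\ldots,p_{r,v}$ be polynomials with $v$-integral coefficients generating the ideal of the closed point of $\A^N_{K_v}$ defined by $z_v$. Let $\xi\in O_K$ be an $S$-unit with large valuation at the finite places of $S$, and choose polynomials $p_j$ over $O_K$ congruent to $p_{j,v}$ modulo $\xi$ at each of them. Let $X$ be the normalization of the spectrum of $O_K[t_i,\,p_j(t)/\xi]\subseteq\OO(V)$. Then $X(\overline O_v)$ is defined by $|t_i|_v\le1$ and $|p_{j,v}(t)|_v\le|\xi|_v$, which proves the claim. Note that $X$ has no empty fiber.

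On the integral points of $X$, the contribution of the finite places to $h$ is as close as we like to $\sum g_v(z_v)$. The archimedean contribution is therefore bounded. Theorem~\ref{main} gives $f\in\OO(V)^\times_\R$ such that $\psi_v$ is bounded at the infinite places. Multiplying $f$ by a constant, we can assume that $f\in\OO(\mathcal V)^\times_\R$. Then the family $(\psi_v)$ satisfies the same assumptions as $(g_v)$ and has the same height.

Repeat the argument for $(\psi_v)$, with arbitrary $z_v$ and arbitrarily small neighborhoods. The formulas of Theorem~\ref{main} give $\sum_{v\in S}\psi_v(z_v)\in I$ for all choices of points at all places of $S$. The same holds for every larger finite set $S$, and $\inf\psi_v\le0\le\sup\psi_v$ for $v\notin S$. Hence the two series converge and have their sums in $I$. The opposite inequalities are clear.

If $h=0$, the $\psi_v$ are constants, almost all zero, with sum zero. They define a principal arithmetic $\R$-divisor on $B$, which can be absorbed into $f$.
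\end{proof}

\section{The Arakelov-Chow space of a non-proper variety}

In this section $X$ is an arithmetic variety with no empty fiber such that $X_K^\circ$ is quasi-projective. We fix a smooth projective variety $Y$ over $K$ containing $X^\circ_K$ as a dense open subset, and a K\"ahler metric on $Y(\C)$ invariant under complex conjugation. No model of $Y$ over $O_K$ is needed.

\subsection{Arakelov \texorpdfstring{$\R$}{R}-divisors with logarithmic singularities}

Recall that every $\R$-divisor on $Y_\sigma$ has a Green function whose curvature is a harmonic form, and that this function is unique up to a constant.

\begin{defin}
An arithmetic $\R$-divisor $(D,g)$ on $X$ is an \emph{Arakelov $\R$-divisor} if, for each $\sigma$, the function $g$ is the restriction of a Green function with harmonic curvature for some $\R$-divisor $\widetilde D_\sigma$ on $Y_\sigma$. We denote by $\ACH(X;Y)$ the quotient of the space of Arakelov $\R$-divisors by the principal ones.
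\end{defin}

The divisor $\widetilde D_\sigma$ is determined by $g$ and extends $D_\sigma$, but the family $(\widetilde D_\sigma)_\sigma$ need not come from a divisor over $K$. When $X$ is regular and projective, $\ACH(X;X_K)$ is the space in \eqref{DG-formula}.

\subsection{The Shioda-Tate formula}

\begin{thm}\label{ST}
Let $E$ run over the prime divisors of $Y$ which do not meet $X^\circ_K$, and let $K_E$ be the algebraic closure of $K$ in the function field of $E$. Then
\[
\dim\ACH(X;Y)=\rk\alb(Y)(K)+\rk\NS(Y)+1+\sum_{\mathfrak p}(f_{\mathfrak p}-1)+\sum_E\rk O_{K_E}^\times\,.
\]
This is also the dimension of the space of Arakelov $\R$-divisors modulo numerical equivalence, and of the space of their height functions on the integral points of $X^\circ$. Modulo bounded functions, the latter space has dimension
\[
\rk\alb(Y)(K)+\rk\NS(Y)+\sum_E\rk O_{K_E}^\times\,.
\]
\end{thm}
\begin{proof}
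The irreducible components of the varieties $E_\sigma$, for $\sigma\in\Sigma$, correspond to the complex embeddings of $K_E$, compatibly with conjugation. Let $R_E$ be the space of conjugation-invariant real vectors indexed by these embeddings, modulo the constant vectors. By Dirichlet's theorem it has dimension $\rk O_{K_E}^\times$. The boundary coefficients of the $\widetilde D_\sigma$ define a linear map
\[
\ACH(X;Y)\longrightarrow\bigoplus_ER_E\,,
\]
since divisors of rational functions are defined over $K$. It is surjective: for an invariant family of boundary divisors, take $D=0$ and the Green functions with harmonic curvature and mean zero.

The kernel $\mathcal K$ of this map consists of the classes for which $(\widetilde D_\sigma)_\sigma$ comes from an $\R$-divisor $\widetilde D$ on $Y$. Taking the class of $\widetilde D$ gives an exact sequence
\[
0\longrightarrow\mathcal S\longrightarrow\mathcal K\longrightarrow\Pic(Y)_\R\longrightarrow0\,,
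\]
where $\mathcal S$ is formed by the classes of vertical divisors with locally constant Green function. By \cite[Lemma~3.9]{DG22} and the isogeny between the Picard and Albanese varieties,
\[
\dim\Pic(Y)_\R=\rk\alb(Y)(K)+\rk\NS(Y)\,.
\]

Since no fiber is empty, the arithmetic $\R$-divisors of $B$ embed by pull-back in the space of vertical divisors with locally constant Green function, with codimension $\sum(f_{\mathfrak p}-1)$. By Remark~\ref{easy} and Theorem~\ref{dirichlet}, the principal elements of this space are exactly the pull-backs of the divisors of degree zero. Hence $\dim\mathcal S=1+\sum(f_{\mathfrak p}-1)$, and the first formula follows.

By Corollary~\ref{numtriv}, a class of $\ACH(X;Y)$ is determined by its height function, and a fortiori by its numerical class. By Theorem~\ref{main}, its height is bounded if and only if it has a representative with bounded Green function. For such a representative all the $\widetilde D_\sigma$ vanish, so this happens exactly for the classes in $\mathcal S$. This gives the last formula.
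\end{proof}

We end with two instances of the formula.

\begin{exa}[N\'eron models]
Let $X$ be the N\'eron model of an abelian variety $A$ over $K$, and let $Y=A$. The dimension in Theorem~\ref{ST} is
\[
\rk A(K)+\rk\NS(A)+1+\sum_{\mathfrak p}(f_{\mathfrak p}-1)\,,
\]
where $f_{\mathfrak p}$ is the number of Galois orbits in the group of components at $\mathfrak p$. For the identity component of the N\'eron model the last sum disappears.
\end{exa}

\begin{exa}[punctured lines]
Let $P\in\Z[t]$ be monic and irreducible, let $F=\Q[t]/(P)$, and take $X=\spec\Z[t,1/P]$ and $Y=\mathbb P^1_\Q$. The integral points of $X$ are the Galois orbits of the algebraic integers $\alpha$ such that $P(\alpha)$ is a unit. The boundary consists of two points, with residue fields $\Q$ and $F$. So the heights of Arakelov $\R$-divisors on these numbers form a space of dimension $2+\rk O_F^\times$, in which only the constants are bounded.
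\end{exa}

\begin{thebibliography}{Rum86}

\bibitem[AP00]{AP00}
A.~Agboola and G.~Pappas.
Line bundles, rational points and ideal classes.
{\em Math. Res. Lett.}, 7:709--717, 2000.

\bibitem[BC09]{BC09}
J.-B. Bost and A.~Chambert-Loir.
Analytic curves in algebraic varieties over number fields.
In {\em Algebra, arithmetic, and geometry, Vol.~I}, volume 269 of {\em Progr. Math.}, pages 69--124. Birkh\"auser, 2009.

\bibitem[Ben11]{Ben11}
O.~Benoist.
Le th\'eor\`eme de Bertini en famille.
{\em Bull. Soc. Math. France}, 139:555--569, 2011.

\bibitem[DG22]{DG22}
P.~Dolce and R.~Gualdi.
Numerical equivalence of $\R$-divisors and Shioda-Tate formula for arithmetic varieties.
{\em J. Reine Angew. Math.}, 784:131--154, 2022. arXiv:2010.16134.

\bibitem[FS55]{FS55}
M.~Fekete and G.~Szeg\H o.
On algebraic equations with integral coefficients whose roots belong to a given point set.
{\em Math. Z.}, 63:158--172, 1955.

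\bibitem[GS94]{GS94}
H.~Gillet and C.~Soul\'e.
Arithmetic analogs of the standard conjectures.
In {\em Motives}, volume~55 of {\em Proc. Sympos. Pure Math.}, pages 129--140. Amer. Math. Soc., 1994.

\bibitem[MB89]{MB89}
L.~Moret-Bailly.
Groupes de Picard et probl\`emes de Skolem. I, II.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:161--179 and 181--194, 1989.

\bibitem[OS23]{OS23}
B.~J. Orloski and N.~Talebizadeh Sardari.
Limiting distributions of conjugate algebraic integers.
Preprint, 2023.

\bibitem[QY24]{QY24}
B.~Qu and H.~Yin.
Arithmetic Demailly approximation theorem.
{\em Adv. Math.}, 458, 2024.

\bibitem[QY26]{QY26}
B.~Qu and C.~Yang.
Limit distribution of algebraic integral points on curves.
arXiv:2609.39505, 2026.

\bibitem[Rum86]{Rum86}
R.~Rumely.
Arithmetic over the ring of all algebraic integers.
{\em J. Reine Angew. Math.}, 368:127--133, 1986.

\bibitem[Ser97]{Ser97}
J.-P. Serre.
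{\em Lectures on the Mordell-Weil theorem}.
Vieweg, third edition, 1997.

\bibitem[Sha26]{Sha26}
L.~Shang.
Numerical triviality of adelic line bundles on quasi-projective varieties.
arXiv:2611.38861, 2026.

\bibitem[Smi24]{Smi24}
A.~Smith.
Algebraic integers with conjugates in a prescribed distribution.
{\em Ann. of Math. (2)}, 200:71--122, 2024.

\bibitem[YZ17]{YZ17}
X.~Yuan and S.-W. Zhang.
The arithmetic Hodge index theorem for adelic line bundles.
{\em Math. Ann.}, 367:1123--1171, 2017.

\bibitem[YZ21]{YZ21}
X.~Yuan and S.-W. Zhang.
Adelic line bundles on quasi-projective varieties.
arXiv:2105.13587, 2021.

\end{thebibliography}

\end{document}
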